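\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\fg{{\mathfrak g}}
\def\fn{{\mathfrak n}}
\def\fz{{\mathfrak z}}
\def\fl{{\mathfrak l}}
\def\fv{{\mathfrak v}}
\def\fc{{\mathfrak c}}
\def\fe{{\mathfrak e}}
\def\bn{{\mathbf n}}
\def\bu{{\mathbf u}}
\def\bh{{\mathbf h}}
\def\bw{{\mathbf w}}
\def\cK{{\mathcal K}}
\def\cW{{\mathcal W}}
\def\cS{{\mathcal S}}
\def\cI{{\mathcal I}}
\def\cM{{\mathcal M}}
\def\Vell{{\mathbb V_\ell}}
\def\Qab{{\Q^{\mathrm{ab}}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
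\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Automatic convergence in rank four]{Automatic convergence for all quaternionic modular forms on groups of rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack characterized the quaternionic cusp forms on the groups of type $F_4$ and $E_n$ by three families of linear relations among their Fourier coefficients. We prove such a characterization for all quaternionic modular forms, cuspidal or not, on every quaternionic group of rational rank four, including those of type $B$ and $D$. Only two of the three families are needed: the relations coming from holomorphic forms on $\SO(2,n)$ are superfluous. No growth condition is imposed. The analogous statement is false for $G_2$ and for the quasi-split triality forms of $D_4$.
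\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A holomorphic modular form on a tube domain of higher rank can be recognized from relations among its Fourier coefficients. If a formal Fourier series has the symmetries imposed by the Siegel parabolic, and its Fourier-Jacobi coefficients are Jacobi forms, then it converges and is modular. Following work of Aoki \cite{Aoki} and Ibukiyama-Poor-Yuen \cite{IPY}, this was proved by Bruinier-Raum \cite{BR} for Siegel modular forms. It has recently been extended to many other groups by Pollack \cite{P26} and Raum \cite{Raum}.

The quaternionic modular forms of Gross-Wallach \cite{GW} and Gan-Gross-Savin \cite{GGS} live on groups $G$ whose symmetric spaces are not Hermitian. By work of Wallach \cite{Wal} and Pollack \cite{P20}, they nevertheless have scalar Fourier coefficients $a_w:G(\A_f)\to\C$ along the Heisenberg parabolic $P$. Here $w=(a,b,c,d)$ runs over $W_J=\Q\oplus J\oplus J\oplus\Q$, where $J$ is the cubic norm structure that defines $G$. The subject of this paper is the problem of recognizing these coefficients.

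\subsection{Algebraic characterization}
For cusp forms on the groups of type $F_4$ and $E_n$ of rational rank four, this problem was solved by Pollack \cite[Theorem 1.5]{P24}. His answer consists of three families of relations, attached to parabolic subgroups $P$, $Q$ and $R$. The $P$ symmetries express invariance under $P(\Q)$. The $Q$ symmetries require certain series built from the $a_w$ to be elliptic modular forms. The $R$ symmetries require other series to be holomorphic modular forms on groups of type $\SO(2,n)$.

In Definition \ref{def:sym} we extend the $P$ and $Q$ symmetries to formal Fourier series that have degenerate terms and a constant term. Let $M_\ell^{alg}(G)$ be the space of formal series of weight $\ell$ with these two symmetries. Let $S_\ell^{alg}(G)$ be the subspace of series supported on positive-definite $w$. On this subspace our conditions are exactly the $P$ and $Q$ symmetries of \cite{P24}. Write $M_\ell(G)$ and $S_\ell(G)$ for the modular forms and the cusp forms of weight $\ell$ and arbitrary level. Our main theorem is the following.

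\begin{theorem}[Algebraization]\label{thm:main}
Let $G$ be a quaternionic group of rational rank four, of type $F_4$, $E_6$, $E_7$, $E_8$, or $B_n$, $D_n$ with $n\geq4$. For every $\ell\geq1$, the Fourier expansion gives isomorphisms
\[M_\ell(G)\simeq M_\ell^{alg}(G),\qquad S_\ell(G)\simeq S_\ell^{alg}(G).\]
\end{theorem}

Thus three hypotheses of \cite[Theorem 1.5]{P24} are removed: cuspidality, the $R$ symmetries, and the restriction to exceptional type. The proof follows the three-step plan of \cite{P24}, with a different argument at each step.

\subsection{Fourier-Jacobi expansions}
Given a formal series $\sum_w\varphi_w$ and $B\in J$, put $\Phi_B=\sum_{c,d}\varphi_{(0,B,c,d)}$. The Levi factor of $Q$ contains a copy of $\SL_2$. The first step shows that the $Q$ symmetries express the invariance of the $\Phi_B$ under this group.

\begin{theorem}[Fourier-Jacobi expansion]\label{thm:FJ}
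The Fourier expansion of every element of $M_\ell(G)$ lies in $M_\ell^{alg}(G)$. Conversely, for an element of $M^{alg}_\ell(G)$ and fixed $B\in J$, $g_f\in G(\A_f)$, the numbers $a_{(0,B,c,d)}(g_f)$ grow polynomially in $(c,d)$, and $\Phi_B$ is left-invariant by $\SL_2(\Q)$.
\end{theorem}

For cusp forms the first assertion is \cite[Theorem 1.2(1)]{P24}. One of our conditions for $B=0$ relates the degenerate coefficients to the constant term. That modular forms satisfy a relation of this kind was shown by McGlade \cite{McG}. The converse assertion rests on an integral formula for the generalized Whittaker function, Lemma \ref{lem:kernel}. It is modeled on the usual computation of the Fourier expansion of a theta lift, as in \cite{Bor}.

\subsection{Converse theorem}
The second step passes from $Q(\Q)$ to $G(\Q)$.

\begin{theorem}[Converse Theorem]\label{thm:converse}
An element of $M_\ell^{alg}(G)$ whose coefficients $a_w(g_f)$ grow polynomially in $w$, for each $g_f$, is the Fourier expansion of a unique modular form. This form is cuspidal if and only if the series lies in $S_\ell^{alg}(G)$.
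\end{theorem}

The converse theorem of \cite{P24} uses the $R$ symmetries, and its proof does not apply in types $B$ and $D$. We expand instead along three-dimensional abelian groups made up of long root elements. The argument is similar in spirit to the converse theorem for $\GL_3$ \cite{JPSS}, and is the same for all types.

\subsection{The automatic convergence theorem}
The last step removes the growth condition.

\begin{theorem}[Automatic Convergence]\label{thm:AC}
The coefficients $a_w(g_f)$ of any element of $M_\ell^{alg}(G)$ grow polynomially in $w$, for each $g_f$.
\end{theorem}

Theorem \ref{thm:main} follows at once from Theorems \ref{thm:FJ}, \ref{thm:converse} and \ref{thm:AC}.

Induction on the discriminant by means of quantitative Sturm bounds is the method of \cite{P24}, as is the use of Schlickewei's theorem on small isotropic subspaces. The difficulty here is that the Sturm bound for $\SL_2$, combined with reduction theory, just fails to lower the discriminant. We therefore make two passes. In the first, an auxiliary quadratic invariant $t$ of $w$ is kept bounded, and the $Q$ symmetries give polynomial growth with no uniformity in $t$. This is the analogue of the orthogonal case of \cite{P26}. It suffices to construct Fourier coefficients along $R$ and to prove their automorphy. In the second pass, that automorphy gives a bound uniform in $t$, which lowers the discriminant from $D$ to $O(D^{27/32})$.

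\subsection{Algebraicity, and groups of smaller rank}
As in \cite{P24}, the characterization has an arithmetic consequence. Let $\Qab$ be the maximal abelian extension of $\Q$.

\begin{corollary}\label{cor:alg}
For $G$ as in Theorem \ref{thm:main}, the space $M_\ell(G)$ has a basis of forms whose coefficients $a_w$, $w\neq0$, take values in $\Qab$. So does $S_\ell(G)$.
\end{corollary}

The hypothesis on the rational rank in Theorem \ref{thm:main} cannot be dropped, even when the real rank is four.

\begin{proposition}\label{prop:false}
Suppose $J$ is $\Q$ or a totally real cubic field, so that $G$ is of type $G_2$, ${}^3D_4$ or ${}^6D_4$. Then for every $\ell\geq1$ the map $S_\ell(G)\to S_\ell^{alg}(G)$ fails to be surjective.
\end{proposition}

We do not decide the remaining cases, namely the orthogonal groups of rational rank three and the forms of $E_6$ of rational rank two.

\section{Notation}
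We follow the conventions of \cite{P24}, which refers to \cite{P20} for the constructions. We write $e(t)=e^{2\pi it}$, and $\psi$ is the character of $\Q\backslash\A$ with $\psi_\infty=e$.

\subsection{The groups}
Let $J$ be a cubic norm structure over $\Q$, with norm $N$, adjoint $\#$, and positive-definite trace pairing $(\,,\,)$. The connected group $G$ has Lie algebra
\[\fg=\mathfrak{sl}_3\oplus\mathfrak m(J)^0\oplus(V_3\otimes J)\oplus(V_3^\vee\otimes J).\]
The standard bases of $V_3$ and $V_3^\vee$ are $v_i$ and $\delta_i$. As in \cite{P24}, $G(\R)$ is assumed connected, and $K$ is its standard maximal compact subgroup.

Except in subsection \ref{subsec:false}, $G$ has rational rank four. Thus either $J=H_3(C)$ for a definite composition algebra $C$, or $J=\Q\times S$ with $S$ the sum of a hyperbolic plane and a negative-definite quadratic space. In both cases $1_J=e_1+e_2+e_3$ is a sum of primitive idempotents, and in the second we take $e_1=(1,0)$. We call an element of $J$ diagonal if it lies in the span of the $e_i$.

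\subsection{Parabolic subgroups}
The parabolic subgroups $P$, $Q$, $R$ are the stabilizers of the abelian subalgebras
\[\fz_0=\Q E_{13},\qquad\fl_0=\Q E_{13}\oplus\Q E_{23},\qquad
\fv_0=\fl_0\oplus\delta_3\otimes(e_1\times J)\oplus\Q\,v_1\otimes e_1\oplus\Q\,v_2\otimes e_1.\]
They contain a common parabolic $P_0$ that is minimal over both $\Q$ and $\R$. Set $\fc_0=\fl_0\oplus\delta_3\otimes J=[\fn_Q,\fn_Q]$.

The space $\fv_0$ carries a quadratic form $q_0$ of Witt index three, with three positive eigenvalues. The group $R$ preserves it up to scaling, and its image contains $\SO(\fv_0)$. See \cite[subsection 6.1]{P24}; in types $B$ and $D$, $\fv_0$ is the nilradical of the stabilizer of an isotropic line in the standard representation. The plane $\fl_0$ is totally isotropic, and $\fz_0^\perp=\fv_0\cap\fn_P$, $\fl_0^\perp=\fv_0\cap\fc_0$.

We identify $W_J$ with $\fn_P/\fz_0$ by $(a,b,c,d)=aE_{12}+v_1\otimes b+\delta_3\otimes c+dE_{23}$. It has the symplectic and quartic forms
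\begin{align*}
\langle w,w'\rangle&=ad'-(b,c')+(c,b')-da',\\
q(w)&=(ad-(b,c))^2+4aN(c)+4dN(b)-4(b^\#,c^\#).
\end{align*}
The Levi factor $M_P$ scales them by $\nu$ and $\nu^2$, where $\nu$ is its character on $\fz_0$. The right action is defined by $\langle w\cdot m,w'\rangle=\langle w,mw'\rangle$. Let $\xi_w$ be the character $\exp X\mapsto\psi(\langle w,X\rangle)$ of $N_P(\A)$. Set
\[r_0(Z)=(1,-Z,Z^\#,-N(Z)),\qquad p_w(Z)=-\langle w,r_0(Z)\rangle=aN(Z)+(b,Z^\#)+(c,Z)+d.\]

\subsection{Other subgroups}
For $X\in J$ let $\bn(X)=\exp(v_2\otimes X)\in M_P$. Then $p_{w\cdot\bn(X)}(Z)=p_w(Z+X)$. The root vectors $E_i=v_2\otimes e_i$ belong to three commuting groups $\SL_2^{(i)}\to M_P$. The $i$th acts on the pair of coordinates $(a,(b,e_i))$ by its standard representation. The $w$ with $b,c$ diagonal form the tensor product of the three standard representations. Let $H$ be the identity component of the real points of the derived group of $M_P$, and $K_H=K\cap H$.

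The unadorned $\SL_2$ is the upper left block of $\SL_3\to G$, and lies in $M_Q$. In it, put
\[\bu(t)=\exp(tE_{12}),\quad\bh(s)=\mathrm{diag}(s,s^{-1}),\quad k_\theta=\exp\theta(E_{12}-E_{21}),\quad\bw=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right).\]
One has $\nu(\bh(s))=s$ and $(a,b,c,d)\cdot\bh(s)=(s^{-1}a,b,sc,s^2d)$. If $M_0$ is the connected centralizer of $\SL_2$ in $M_Q(\R)$, then
\begin{equation}\label{eq:iwasawa}G(\R)=N_Q(\R)\SL_2(\R)M_0K.\end{equation}

\subsection{Norms}
Give $\fg\otimes\R$ the Euclidean norm defined by the Cartan involution. For $g\in G(\R)$ let $\|g\|$ be the operator norm of $\Ad(g)$, and put $\|X\|_g=\|\Ad(g)^{-1}X\|$. We write $\|w\|_g$ for the corresponding norm of the linear form $\langle w,\cdot\rangle$ on $\fn_P$. Thus $\|w\|_g\gg\|w\|/\|g\|$, and $\|w\|_{nmk}\asymp\|w\cdot m\|$ for $n\in N_P(\R)$, $m\in M_P(\R)$, $k\in K$. In estimates, $A$, $C$ and $\epsilon$ are positive constants whose values may change from line to line.

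\section{Review of quaternionic modular forms}
\subsection{Generalities}\label{subsec:gen}
Let $\Vell=\Sym^{2\ell}\C^2$ be the space of forms of degree $2\ell$ in $x,y$, with the action of $K$ from \cite{P20} and an invariant norm $|\cdot|$. By the proof of \cite[Theorem 5.3]{P24}, $k_\theta$ acts through
\begin{equation}\label{eq:SO2}k_\theta^{-1}(x\pm y)=e^{\pm i\theta/2}(x\pm y).\end{equation}
Call a function $F:G(\R)\to\Vell$ \emph{quaternionic} if $F(gk)=k^{-1}F(g)$ and $F$ is killed by the Schmid operator $D_\ell$. A modular form of weight $\ell$ is a $\Vell$-valued automorphic form on $G(\A)$ that is quaternionic in the archimedean variable.

The $K$-types of the universal $(\fg,K)$-module generated by $\Vell$ with the relation $D_\ell=0$ are contained in $\bigoplus_{j\geq0}\Sym^{2\ell+j}\C^2\boxtimes\Sym^jW_J(\C)$, where $\Vell$ occurs once. Hence all quaternionic functions have the same infinitesimal character. By Harish-Chandra's theorem, the forms of a given weight and level make up a finite-dimensional space. By elliptic regularity, a locally uniform limit of quaternionic functions is quaternionic.

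\subsection{The Fourier expansion}
Let $\mathcal H_J=\{X+iY:Y>0\}$. Write $w\geq0$ if $p_w$ has no zero on $\mathcal H_J$, and $w>0$ if in addition $q(w)\neq0$. For $z\in\C^\times$ set
\[\cK(z)=\sum_{|j|\leq\ell}\Big(\frac{|z|}{z}\Big)^jK_j(2\pi|z|)\frac{x^{\ell+j}y^{\ell-j}}{(\ell+j)!(\ell-j)!}.\]
For $w\geq0$ the generalized Whittaker function, denoted $W_{2\pi w}$ in \cite{P24}, is
\[W_w(nmk)=\xi_w(n)\nu(m)^\ell|\nu(m)|\,k^{-1}\cK(\langle w,mr_0(i)\rangle).\]
For $m\in M_P(\R)^0$ write $mr_0(i)=j(m)r_0(Z_m)$. Define left $N_P(\R)$-invariant, $K$-equivariant functions by $V^0(m)=\nu(m)^{\ell+1}x^\ell y^\ell$ and
\[V_c^+(m)=\nu(m)^{\ell+1}j(m)^{-\ell}e((c,Z_m))x^{2\ell},\qquad V_c^-(m)=\nu(m)^{\ell+1}\overline{j(m)}^{\,-\ell}e((c,\overline{Z_m}))y^{2\ell}.\]

Let $\varphi_w$ be the $\xi_w$-Fourier coefficient of a modular form $\varphi$. By \cite[Theorem 1.2.1]{P20},
\begin{align}
\varphi_w(g_fg)&=a_w(g_f)W_w(g)\qquad(w\geq0),\label{eq:aw}\\
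\varphi_0(g_fg)&=\beta(g_f)V^0(g)+\sum_{c\geq0}b_c^+(g_f)V_c^+(g)+\sum_{c\leq0}b_c^-(g_f)V_c^-(g),\label{eq:const}
\end{align}
and all other $\varphi_w$ vanish. Here $c\geq0$ means that $c\in J$ is positive semi-definite, with $c=0$ allowed. For a cusp form only the $w>0$ occur. We write $\varphi_{0,c}$ for the part of \eqref{eq:const} on which $\bn(X)$ acts by $\psi((c,X))$.

\subsection{Semi-definite vectors}
For $B\in J$ let $q_B(X)=(B,X^\#)$, and let $S_B$ be the quotient of $J$ by the radical of $q_B$. Suppose $B\geq0$ and $B\neq0$. Then $q_B$ is positive on the cone $Y>0$. It has just one positive eigenvalue, being a limit of forms equivalent to $\tr(X)^2-(X,X)$. It follows that
\[w_{B,n}:=(0,B,0,-n)\geq0\qquad\text{for }n\geq0.\]
Set $w_1=(0,1_J,0,-1)$ and
\[\tau_i(w)=(b^\#-ac,e_i)=-\tfrac12\langle w,w\cdot E_i\rangle.\]

\begin{lemma}\label{lem:vectors}
Suppose $w\geq0$ has coordinates in $F=\Q$ or $\R$.
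\begin{enumerate}
\item If $w=(0,0,c,d)$, then $\pm c\geq0$. If $w=(0,B,c,d)$ with $B\neq0$, then $\pm B\geq0$. When $B\geq0$, one has $w=w_{B,n}\cdot\bn(X)$ for unique $n\geq0$ and $X\in S_B(F)$.
\item If $F=\Q$ and $q(w)=0$, then $w\cdot\gamma=(0,0,c,d)$ for some $\gamma\in M_P(\Q)$ whose naive height is polynomially bounded in that of $w$.
\item If $w>0$, then $w\in\R_{>0}\,w_1\cdot H$, every $\tau_i(w)$ is positive, and $|q(w)|\ll\tau_1(w)\|w\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first assertion is clear. If $B\neq0$, then $q_B(Z)=\lim_{s\to\infty}s^{-2}p_w(sZ)$ has no zero on $\mathcal H_J$ by Hurwitz's theorem. So $(B,Y^\#)$ has constant sign for $Y>0$, and $\pm B\geq0$. Now $p_w$ takes a real value at $(s+i)1_J$ for some real $s$. If $c$ did not vanish on the radical of $q_B$, a real translation along the radical would produce a zero of $p_w$. Thus we can complete the square, $p_w(Z)=q_B(Z+X)-n$. Taking $Z=-X+iY$ shows that $n\geq0$ when $B\geq0$.

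(2) Use $\SL_2^{(1)}$ to make $a=0$. If then $b\neq0$, apply (1) and diagonalize the semi-definite element $b$ by Gaussian elimination. On diagonal $Z$ we now have
\[p_w=b_1z_2z_3+b_2z_1z_3+b_3z_1z_2+d,\qquad q(w)=4b_1b_2b_3d.\]
If $b_i=0$, the Weyl element of $\SL_2^{(i)}$ makes $p_w$ linear. If $d=0$, the product of the three Weyl elements does so. Only boundedly many rational operations have been used, which gives the height bound.

(3) In the same normal form, $b_1,b_2,b_3,-d$ are nonzero of one sign. The diagonal tori of the $\SL_2^{(i)}$ then move $w$ to a positive multiple of $w_1$. To see that $\tau_i(w)>0$, make $a=0$ using $\SL_2^{(j)}$ with $j\neq i$. This preserves $\tau_i$, and then $b$ is definite by (1).

Finally, write $w=sw_1\cdot h$. Then $\tau_1(w)=s^2\mu(\Ad(h)E_1)$ for a fixed linear form $\mu$. The line $\R E_1$ is normalized by the parabolic $R\cap M_P$, so $\Ad(H)E_1=\R_{>0}\Ad(K_H)E_1$. Since $\mu$ is positive on this cone, $\tau_1(w)\asymp s^2\|\Ad(h)E_1\|$. Let $\bw_1$ be the Weyl element of $\SL_2^{(1)}$. The Killing form pairs $E_1$ nontrivially with $\Ad(\bw_1)E_1$. Therefore $\tau_1(w)\tau_1(w\cdot\bw_1)\gg s^4\asymp|q(w)|$, and $\tau_1(w\cdot\bw_1)\ll\|w\|^2$.
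\end{proof}

\begin{lemma}\label{lem:Wbound}
For $w\geq0$ in a fixed lattice, $|W_w(g)|\ll\|g\|^Ae^{-\epsilon\|w\|_g}$. For all real $w>0$,
\[\sup|W_w|\asymp|q(w)|^{-(\ell+1)/2},\qquad|W_w(g)|\ll e^{-\epsilon\|w\|_g}\sup|W_w|.\]
\end{lemma}
\begin{proof}
By Hurwitz's theorem, the $w\geq0$ of norm one form a compact set. Hence $|\langle w,mr_0(i)\rangle|\asymp\|w\cdot m\|$. Also $|\cK(z)|\ll(1+|z|^{-\ell})e^{-2\pi|z|}$. For $g=nmk$, the first bound follows from $|\nu(m)|\leq\|g\|$. The others follow from $\nu(m)^2|q(w)|\ll\|w\cdot m\|^4$ and Lemma \ref{lem:vectors}(3).
\end{proof}

\section{The Fourier-Jacobi expansion for $Q$}
\subsection{The symmetries}
Suppose $B\geq0$ is nonzero, and put $r=\dim S_B$ and $k=\ell+1-r/2$. The group $N_Q$ maps onto the Heisenberg group of $\langle v_1,v_2\rangle\otimes S_B$. Let $\omega$ be the Weil representation of $N_Q\rtimes\widetilde{\SL}_2$ on Schwartz functions on $S_B$ for which $\phi\mapsto\phi(0)$ transforms under $N_P\cap N_Q$ by $\xi_{(0,B,0,0)}$. The $\bn(X)$ act by translation, and
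\[\omega(\bu(t))\phi(X)=\psi(-tq_B(X))\phi(X),\qquad\omega(\bh(s))\phi(X)=s^{r/2}\phi(sX)\quad(s\in\R_{>0}).\]
For $B>0$ this is the complex conjugate of the representation $\omega_{\psi_B}$ of \cite{P24}. Let $\theta_\phi(g)=\sum_{X\in S_B(\Q)}\omega(g)\phi(X)$. Let $\cW_{k,n}(h)=j(h,i)^{-k}e(n\,h\cdot i)$ be the holomorphic Whittaker function of weight $k$ on $\widetilde{\SL}_2(\R)$.

A \emph{formal series} is a collection of functions $a_w,b_c^\pm,\beta$ on $G(\A_f)$, all right-invariant by one compact open subgroup $U$. It defines $\varphi_w$ and $\varphi_{0,c}$ through \eqref{eq:aw} and \eqref{eq:const}.

\begin{definition}\label{def:sym}
A formal series satisfies the \textbf{$P$ symmetries} if the following hold.
\begin{enumerate}
\item[(P1)] $a_w(n\gamma g_f)=\xi_w(n)\nu(\gamma)^{-\ell}|\nu(\gamma)|^{-1}a_{w\cdot\gamma}(g_f)$ for $n\in N_P(\A_f)$ and $\gamma\in M_P(\Q)$.
\item[(P2)] The $\varphi_{0,c}$ are left $N_P(\A)$-invariant, and for each $g_f$ the series $\sum_c\varphi_{0,c}(mg_f)$ is the Fourier expansion along $\bn(J)$ of an automorphic form on $M_P(\A)$.
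\end{enumerate}
It satisfies the \textbf{$Q$ symmetries} if, for every $g_f$, the following hold as well.
\begin{enumerate}
\item[(Q1)] For nonzero $B\geq0$ and a Schwartz function $\phi$ on $S_B(\A_f)$, the series
\[f_\phi(h)=\sum_{n\geq0}\Big(\int_{S_B(\A_f)}a_{w_{B,n}}(\bn(X)h_fg_f)\overline{\omega(h_f)\phi(X)}\,dX\Big)\cW_{k,n}(h_\infty)\]
is the Fourier expansion of an automorphic form on $\widetilde{\SL}_2(\A)$.
\item[(Q2)] For $c\neq0$ with $\pm c\geq0$, and $d\in\Q$,
\[a_{(0,0,c,d)}(g_f)=\frac{2(2\ell)!}{(2i)^{\ell}}\int_{\A_f}b_c^\pm(\bw\bu(t)g_f)\psi(d\cdot t)\,dt.\]
\item[(Q3)] With $\mathcal E=\varphi_{0,0}+\sum_{d\neq0}\varphi_{(0,0,0,d)}$, the series $\mathcal E(hg_f)$ is the Fourier expansion of an automorphic form on $\SL_2(\A)$.
\end{enumerate}
The formal series that satisfy all five conditions make up $M_\ell^{alg}(G)$.
\end{definition}

Concretely, (P2) says three things. The $b_c^+$ are the Fourier coefficients of a holomorphic modular form of weight $\ell$ on $\mathcal H_J$. The function $\beta$ obeys (P1) with $w=0$. Finally, $b_c^-(g_f)=(-1)^\ell b^+_{-c}(\bh(-1)g_f)$. Condition (Q3) is made explicit in Lemma \ref{lem:eis}.

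The integrand in (Q1) makes sense on $S_B(\A_f)$. Indeed, by (P1) the function $a_{w_{B,n}}$ is left-invariant by $\bn(X)$ for rational $X$ in the radical of $q_B$, and so by density for finite adelic $X$ in the radical. It has compact support by (P1) and $U$-invariance.

Modular forms clearly satisfy the $P$ symmetries. For a modular form, $\Phi_B$ is the Fourier coefficient along $\exp\fc_0$ for a character fixed by $\SL_2$, so it is $\SL_2(\Q)$-invariant. We now prove the rest of Theorem \ref{thm:FJ}.

\subsection{Nonzero index}
The element $\mathrm{diag}(-1,1,-1)\in\SL_3(\Q)$ normalizes $\SL_2$ and exchanges $B$ with $-B$. So we may assume $B\geq0$. By Lemma \ref{lem:vectors}(1),
\begin{equation}\label{eq:PhiB}\Phi_B(g)=\sum_{n\geq0}\sum_{X\in S_B(\Q)}\varphi_{w_{B,n}}(\bn(X)g).\end{equation}
Suppose first that $\varphi$ is modular. Integrate $\Phi_B(n'hg_f)\overline{\theta_{\phi\otimes\phi_0}(n'h)}$ over $n'\in N_Q(\Q)\backslash N_Q(\A)$, where $\phi_0$ is the Gaussian of Lemma \ref{lem:gauss}. The result is automorphic in $h$. By unfolding and that lemma, it is a nonzero multiple of $f_\phi(h)(x+y)^{2\ell}$. This proves (Q1).

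Conversely, assume (P1) and (Q1), and fix $g_f$. The Schwartz functions on $S_B(\A_f)$ fixed by $N_Q(\A_f)\cap g_fUg_f^{-1}$ form a finite-dimensional space. Let $\{\phi_\alpha\}$ be an orthonormal basis of it. Applying $\omega(h_f)^{-1}$ to $X\mapsto a_{w_{B,n}}(\bn(X)h_fg_f)$ gives an element of this space. Hence, if $f_{\alpha,n}$ is the $n$th coefficient of $f_{\phi_\alpha}$,
\[a_{w_{B,n}}(n'h_fg_f)=\sum_\alpha f_{\alpha,n}(h_f)\,\omega(n'h_f)\phi_\alpha(0)\qquad(n'\in N_Q(\A_f)).\]
The $f_{\alpha,n}$ grow polynomially in $n$. Since $n\ll_B1+\|w\|^2$ for $w=w_{B,n}\cdot\bn(X)$, the asserted growth follows.

Now insert this identity and Lemma \ref{lem:kernel} into \eqref{eq:PhiB}. For $n'\in N_Q(\A)$, $h\in\SL_2(\A)$ and $m\in M_0$ we get
\[\Phi_B(n'hmg_f)=\sum_{\alpha,j}\int_{\SL_2(\R)}f_{\phi_\alpha}(hh')\,\theta_{\phi_\alpha\otimes\phi_j}(n'hh')\,\kappa_j(h')\,dh'.\]
The interchange is allowed because the series for $f$ and $\theta$, with absolute values inserted, grow polynomially in $h'$, while $\kappa_j$ has Gaussian decay. The integrand is invariant under $n'h\mapsto\gamma n'h$ for $\gamma\in\SL_2(\Q)$. By \eqref{eq:iwasawa}, so is $\Phi_B$.

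\subsection{Index zero}
Assume the $P$ symmetries, and let $c\neq0$. If $t\in\Q$ has denominator $s$, then $\bw\bu(t)\in\bu(\Q)\bh(s)\gamma$ with $\gamma\in\SL_2(\Z)$. Thus
\[|b_c^\pm(\bw\bu(t)g_f)|=s^{\ell-1}|b^\pm_{c/s}(\gamma g_f)|,\]
which vanishes unless $c/s$ lies in a fixed lattice. The integral in (Q2) is therefore a sum of $O(\|c\|^2)$ terms of polynomial size. So (Q2) and (Q3) imply that $a_{(0,0,c,d)}(g_f)$ grows polynomially.

It remains to show that, when $\Phi_0$ converges, it is $\SL_2(\Q)$-invariant if and only if (Q2) and (Q3) hold. Let $F_{c,c'}$ be its Fourier coefficient along $N_Q$ for the character
\[\exp(v_1\otimes X_1+v_2\otimes X_2)\mapsto\psi((c,X_1)+(c',X_2)).\]
If $(c,d)\neq0$, then $\varphi_{(0,0,c,d)}$ is left-invariant by $\bn(X)$ whenever $(c,X)=0$. This is clear for rational and for real $X$, and follows for adelic $X$ by density. Hence $F_{0,0}=\mathcal E$ and $F_{0,c}=\varphi_{0,c}$ for $c\neq0$. Moreover, for $c\neq0$, $F_{c,c'}=0$ unless $c'\in\Q c$.

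Invariance under the upper triangular group is part of the $P$ symmetries. By the Bruhat decomposition, $\Phi_0$ is therefore $\SL_2(\Q)$-invariant exactly when $\mathcal E$ is invariant and
\[F_{c,tc}(g)=\varphi_{0,c}(\bw\bu(t)g)\qquad(c\neq0,\ t\in\Q).\]
The first condition is (Q3), by \eqref{eq:iwasawa} and the identity $\mathcal E(mg)=\nu(m)^{\ell+1}\mathcal E(g)$ for $m\in M_0$. The second is equivalent to
\[\sum_{d\in\Q}\varphi_{(0,0,c,d)}(g)=\sum_{t\in\Q}\varphi_{0,c}(\bw\bu(t)g).\]
The summand on the right is a Schwartz function of $t\in\A$. Comparing Fourier coefficients along $\bu$ and using Lemma \ref{lem:intertwine} turns this equality into (Q2). Theorem \ref{thm:FJ} is proved. \qed

\section{The converse theorem}
\subsection{Points and lines}
Fix an element of $M_\ell^{alg}(G)$. It is convenient to treat all Heisenberg parabolics at once, in the language of the geometry of long root subgroups.

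A \emph{point} $\fz$ is a $G(\Q)$-conjugate of $\fz_0$, and a \emph{line} $\fl$ is a conjugate of $\fl_0$. Let $\fn_\fz$, $N_\fz$ and $\fc_\fl$ be the corresponding conjugates of $\fn_P$, $N_P$ and $\fc_0$. Every one-dimensional subspace $\fz$ of a line $\fl$ is a point, and $\fc_\fl\subset\fn_\fz$.

An \emph{index at $\fz$} is a rational linear form $\chi$ on $\fn_\fz/\fz$. If $\gamma\fz=\fz_0$ and $\chi(X)=\langle w,\gamma X\rangle$, put $\varphi_\chi(g)=\varphi_w(\gamma g)$. By the $P$ symmetries this does not depend on $\gamma$, and $\varphi_{\gamma\chi}(\gamma g)=\varphi_\chi(g)$ for all $\gamma\in G(\Q)$.

The group $\SL_2(\Q)$ is transitive on the points of $\fl_0$ and acts trivially on $\fc_0/\fl_0$. So Theorem \ref{thm:FJ} says that, for a line $\fl$ and a rational linear form $B$ on $\fc_\fl/\fl$,
\begin{equation}\label{eq:glue}
\Phi_{\fl,B}:=\sum_{\chi\text{ at }\fz,\ \chi|_{\fc_\fl}=B}\varphi_\chi\quad\text{does not depend on the point }\fz\subset\fl.
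\end{equation}

\subsection{Proof of Theorem \ref{thm:converse}}
For a line $\fl$ set
\[\Psi^\fl=\sum_B\Phi_{\fl,B}+\sum_{\fz\subset\fl}\ \sum_{\chi\text{ at }\fz,\ \chi(\fl)\neq0}\varphi_\chi.\]
For the coefficients of a modular form, this is its Fourier expansion along $\exp\fl$. That proves uniqueness.

We check convergence, for which we may take $\fl=\fl_0$. The first sum converges absolutely, with moderate growth, by Lemma \ref{lem:Wbound}. The terms of the second are $a_w(\gamma g_f)W_w(\gamma g)$, where $w$ has $a\neq0$ and $\gamma\in\SL_2(\Z)$ runs over representatives for the bottom rows up to sign. The $\gamma g_f$ fall into finitely many $U$-cosets. So $w$ lies in a fixed lattice, and $a_w(\gamma g_f)\ll\|w\|^A$ uniformly.

Let $\rho=\|w\|_{\gamma g}$. Evaluating $w$ on $\gamma E_{13}$ and $\gamma E_{23}$ shows that the bottom row of $\gamma$ is $O(\rho\|g\|)$. With representatives of minimal size, both $\|\gamma\|$ and $\|w\|$ are then $O((\rho\|g\|)^A)$. Hence the number of terms with $\rho\leq\rho_0$, and their coefficients, are polynomially bounded in $\rho_0\|g\|$. Lemma \ref{lem:Wbound} gives absolute and locally uniform convergence, and moderate growth. By subsection \ref{subsec:gen}, $\Psi=\Psi^{\fl_0}$ is quaternionic and has an infinitesimal character.

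Since $\Psi^{\gamma\fl}(\gamma g)=\Psi^\fl(g)$, the function $\Psi$ is invariant by $Q(\Q)$. Now fix $i$ and let $\fe=\fl_0\oplus\Q\,\delta_3\otimes e_i$. The groups $\SL_2$ and $\SL_2^{(i)}$ generate a group of type $A_2$, for which $\fe$ is the standard representation. So every two-dimensional subspace $\fl$ of $\fe$ is a line, and $\fe\subset\fc_\fl$. For a rational linear form $\vartheta$ on $\fe$, choose a point $\fz\subset\ker\vartheta$ and set
\[\Psi_\vartheta=\sum_{\chi\text{ at }\fz,\ \chi|_\fe=\vartheta}\varphi_\chi.\]
Any two such points span a line $\fl\subset\ker\vartheta$. By \eqref{eq:glue}, both give $\sum_{B|_\fe=\vartheta}\Phi_{\fl,B}$. Thus $\Psi_\vartheta$ does not depend on $\fz$. Grouping terms by their restriction to $\fe$ now gives
\[\Psi^\fl=\sum_\vartheta\Psi_\vartheta\qquad\text{for every line }\fl\subset\fe.\]
Consequently $\Psi$ is invariant by $\SL_2^{(i)}(\Q)$, for $i=1,2,3$.

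The product of the three Weyl elements conjugates the Siegel parabolic $M_P\cap Q$ of $M_P$ to its opposite. So $\Psi$ is invariant by $P(\Q)$ as well as $Q(\Q)$. As $P$ is maximal and does not contain $Q$, these generate $G(\Q)$. Hence $\Psi\in M_\ell(G)$. Integration along $\exp\fz_0$ kills the terms at the other points of $\fl_0$, so the Fourier coefficients of $\Psi$ are the $\varphi_w$.

Finally, suppose only $w>0$ occur. Consider a proper standard parabolic, defined by a dominant cocharacter $\varpi$. Its unipotent radical contains $\exp\fz_0$, and the constant term along it involves only those $w$ that are fixed by $\varpi$. Such $w$ have $q(w)=0$, because $\nu\circ\varpi$ is nontrivial. So $\Psi$ is cuspidal. \qed

\section{Reduction theory}
We begin the proof of Theorem \ref{thm:AC}. Right translation preserves $M_\ell^{alg}(G)$, so it suffices to treat $g_f=1$. From now on the $\varphi_\chi$ are regarded as functions on $G(\R)$. Constants may depend on the formal series.

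\subsection{Invariants}
Let $\Gamma=G(\Q)\cap U$. Choose a $\Gamma$-stable lattice $\fg_\Z$ whose nilpotent elements exponentiate into $\Gamma$. For a rational subspace $\mathfrak s$, let $\mathfrak s_\Z=\mathfrak s\cap\fg_\Z$, and let $H_g(\mathfrak s)$ be its covolume for $\|\cdot\|_g$. Put $\hgt(g)=\min_{\gamma\in\Gamma}\|\gamma g\|$.

If $\varphi_\chi\neq0$, then $\chi$ is integral on $(\fn_\fz)_\Z$. Let $\cI$ be the set of integral indices, at all points, that correspond to vectors $w>0$. For $\chi\in\cI$ set $M(\chi)=\sup|\varphi_\chi|$. By Lemma \ref{lem:Wbound},
\begin{equation}\label{eq:decay}|\varphi_\chi(g)|\ll M(\chi)e^{-\epsilon\|\chi\|_g}.\end{equation}

A \emph{quadric} $\fv$ is a $G(\Q)$-conjugate of $\fv_0$. Its points and lines are its totally isotropic subspaces of dimension one and two. By Witt's theorem, each flag $\fz\subset\fl\subset\fv$ is conjugate to the standard one. The flags fall into finitely many $\Gamma$-orbits. Scale the quadratic forms $q_\fv$ by positive rational numbers, $\Gamma$-equivariantly, so that they are integral on $\fv_\Z$.

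Say that $g\in G(\R)$ is \emph{adapted} to a partial flag if it carries the corresponding standard flag to it over $\R$. Every coset $gK$ contains adapted elements. If $g$ is adapted to $\fz$ and $\chi$ is an index at $\fz$, define $w=w(\chi,g)\in W_J(\R)$ by $\chi(gX)=\langle w,X\rangle$. If $g$ is adapted to $\fv$, define $\lambda_g>0$ by $q_\fv(gX)=\lambda_g^{-2}q_0(X)$. For $g$ adapted to the flag in question, set
\begin{equation}\label{eq:inv}
D(\chi)=|q(w)|H_g(\fz)^2,\qquad N(\chi,\fl)=|N(b)|H_g(\fl),\qquad t(\chi,\fv)=\tau_1(w)\lambda_g^2.
\end{equation}
In the second formula we assume $\chi(\fl)=0$, so that $w=(0,b,c,d)$.

These numbers do not depend on $g$. For $D$ this is the definition of $\nu$. For $N$ it holds because $Q$ scales $|N(b)|$ by the absolute value of its determinant on $\fl_0$. In particular $N(\chi,\fl)$ depends only on $B=\chi|_{\fc_\fl}$, and we denote it by $N(B)$. The number $t(\chi,\fv)$ is the value of the dual form $q_\fv^\vee$ on the restriction of $\chi$ to $\fz^\perp/\fz$. If $\fz\subset\fl\subset\fv$ and $\chi(\fl)=0$, it depends only on the restriction of $\chi$ to $\fl^\perp\subset\fc_\fl$. All these quantities, and $M(\chi)$, are $\Gamma$-invariant, and $D\gg1$ on $\cI$.

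\subsection{Degenerate terms}
\begin{lemma}\label{lem:height}
There is a finite set $\Delta\subset G(\Q)$ such that each $\gamma\in G(\Q)$ lies in $P_0(\Q)\delta\gamma_0$ with $\delta\in\Delta$, $\gamma_0\in\Gamma$, and $\|\gamma_0\|$ polynomially bounded in the naive height of $\gamma$.
\end{lemma}
\begin{proof}
Take for $\Delta$ representatives of $P_0(\Q)\backslash G(\Q)/\Gamma$. Let $\delta\gamma_0=nak$ be the real Iwasawa decomposition. By changing $\gamma_0$ we may assume that $n$ is bounded. Let $\fn$ be the nilradical of a standard maximal parabolic. Then $H_1(\gamma^{-1}\fn)\asymp\det(a|\fn)^{-1}$. The left side is bounded below, and is polynomially bounded in the height of $\gamma$. These four determinants control $a$.
\end{proof}

\begin{lemma}\label{lem:deg}
The $a_w(g_f)$ with $q(w)=0$ grow polynomially in $w$. Moreover, for $\epsilon>0$ and $\hgt(g),H_g(\fz)\leq Y$,
\[\sum_{\chi\text{ at }\fz,\ \chi\notin\cI}|\varphi_\chi(g)|+\sum_{\chi\text{ at }\fz,\ \chi\in\cI}e^{-\epsilon\|\chi\|_g}\ll_\epsilon Y^A.\]
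\end{lemma}
\begin{proof}
For the first claim we may take $g_f=1$ and $w$ in a fixed lattice. Apply Lemma \ref{lem:height} to the inverse of the element $\gamma$ of Lemma \ref{lem:vectors}(2). Then $\delta\gamma_0\in P(\Q)$. The vector $w'=w\cdot(\delta\gamma_0)^{-1}$ still has the form $(0,0,c,d)$, since $P_0\subset Q$, and its size is polynomial in $\|w\|$. As $|a_w(1)|=|\nu(\delta\gamma_0)|^{\ell+1}|a_{w'}(\delta)|$, Theorem \ref{thm:FJ} with $B=0$ applies.

For the second claim, translate by $\Gamma$ so that $\|g\|\leq Y$. Then $H_1(\fz)\leq Y^2$. The map $G\to G/P$ has rational sections over a finite open cover, so $\fz=\gamma^{-1}\fz_0$ with $\gamma$ of height $O(Y^A)$. By Lemma \ref{lem:height}, a further translation gives $\fz\in\Delta^{-1}\fz_0$ and $\|g\|\ll Y^A$. Now use the first claim, Lemma \ref{lem:Wbound}, and the moderate growth of $\varphi_0$.
\end{proof}

\subsection{Positive indices}
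\begin{lemma}\label{lem:red}
For $\chi\in\cI$ at $\fz$, there is a quadric $\fv\supset\fz$ with $t(\chi,\fv)\ll D(\chi)^{1/2}$. There is also $g_\chi$ adapted to $\fz$, with $w(\chi,g_\chi)=w_1$, such that $\hgt\ll D(\chi)^A$ on $N_\fz(\R)g_\chi K_H$. The elements of $\cI$ with bounded $D$ form finitely many $\Gamma$-orbits.
\end{lemma}
\begin{proof}
Compare \cite[subsection 11.3]{P24}. After translation by $\Gamma$ we have $\chi(X)=\langle w,\delta X\rangle$, with $\delta$ in a finite set and $w$ in a fixed lattice. Write $w\cdot h=sw_1$, where $h\in H$ and $s\asymp D(\chi)^{1/4}$.

By the reduction theory of Borel and Harish-Chandra, we may enlarge the finite set and the lattice and assume that $h$ lies in a Siegel set. Thus $h=ah'$, where $h'$ is bounded, and $a$ lies in the diagonal torus of $\prod\SL_2^{(i)}$ and has eigenvalues $y_i\gg1$ on the $E_i$. Then
\[y_i\tau_i(w)=\tau_i(w\cdot a)\ll s^2.\]
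The $\tau_i(w)$ are positive rational numbers with bounded denominators. So $\tau_1(w)\ll s^2$ and $1\ll y_i\ll s^2$. Take $\fv=\delta^{-1}\fv_0$ and $g_\chi=\delta^{-1}h\,\mathrm{diag}(s^{-1},1,s)$. The height bound follows because $N_\fz(\R)$ is compact modulo $\Gamma$. The last claim holds since $\|w\|\ll s^A$.
\end{proof}

Call the elements $g$ of $N_\fz(\R)g_\chi K_H$ \emph{balanced} for $\chi$. For these, $w(\chi,g)$ lies in the compact set $w_1\cdot K_H$ of positive vectors. Therefore
\begin{equation}\label{eq:bal}
|\varphi_\chi(g)|\asymp M(\chi),\quad H_g(\fz)\asymp D(\chi)^{1/2},\quad H_g(\fl)\asymp N(\chi,\fl),\quad\lambda_g^2\asymp t(\chi,\fv),
\end{equation}
where in the last two relations $g$ is adapted to the flag. By the Iwasawa decomposition of $H$, a balanced element can be chosen adapted to any given flag through $\fz$.

\subsection{Small isotropic subspaces}
The next lemma is the theorem of Schlickewei \cite{Sch,SS} used in \cite{P24}. We recall its proof.

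\begin{lemma}\label{lem:sch}
Let $f$ be a nonzero integral quadratic form on a Euclidean lattice $\Lambda$ of bounded rank, with $|f(X)|\ll|X|^2$. There is a totally isotropic sublattice of maximal rank whose covolume is $O(\mathrm{covol}\,\Lambda)$.
\end{lemma}
\begin{proof}
Among such sublattices take $L$ of least covolume $h$. Let $X\in\Lambda\setminus L$ be at distance $\rho$ from $L\otimes\R$. On $L+\Z X$ the form factors as $f_1f_2$, where $f_1$ is the coefficient of $X$ and $f_2$ is a nonzero integral linear form. Since $f_1$ has norm $1/\rho$, the norm of $f_2$ is $O(\rho)$. So $\ker f_2$ has covolume $O(\rho^2h)$, and minimality forces $\rho\gg1$. Minkowski's theorem for $\Lambda/L$ now gives $\mathrm{covol}(\Lambda)/h\gg1$.
\end{proof}

We will use it as follows. Suppose $g$ is adapted to $\fz\subset\fv$, and give $\fv$ the norm $\lambda_g^{-1}\|\cdot\|_g$. Then $q_\fv$ is bounded. The lattices $\fv_\Z$ and $(\fz^\perp)_\Z/\fz_\Z$ have covolume $\asymp1$, because their discriminants lie in a finite set. So if $T$ is a nonzero integral linear form on either lattice, with $\|T\|_g\ll1$, then
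\begin{equation}\label{eq:small}
\ker T\text{ has a totally isotropic sublattice of maximal rank and covolume }O(\lambda_g).
\end{equation}

\section{Quantitative Sturm bounds}
For $\cS\subset\cI$ put
\[\cM(\cS,Y)=1+\sup\{M(\chi):\chi\in\cS,\ D(\chi)\leq Y\},\]
with $\sup\emptyset=0$. This is finite by Lemma \ref{lem:red}. Call $\cS$ \emph{tame} if $M(\chi)$ is bounded on $\cS$ by some polynomial in $D(\chi)$. Our aim is to prove that $\cI$ is tame.

\subsection{A general principle}
The following lemma converts tameness into a uniform estimate.

\begin{lemma}\label{lem:sturm}
Let $\cS$ be tame and $X\geq1$. Suppose that for each $\chi_0\in\cS$ there are $g\in G(\R)$, a point $\fz$, and a set $\mathcal T$ of indices at $\fz$, such that
\begin{enumerate}
\item $\hgt(g)$ and $H_g(\fz)$ are $O((XD(\chi_0))^A)$;
\item $M(\chi_0)\ll X^A\sum_{\chi\in\mathcal T}|\varphi_\chi(g)|$;
\item every $\chi\in\mathcal T\cap\cI$ lies in $\cS$ and satisfies $D(\chi)\ll X(1+\|\chi\|_g)^4$.
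\end{enumerate}
Then $M(\chi)\ll(XD(\chi))^A\cM(\cS,CX^{9/8})$ for $\chi\in\cS$. The constants depend on $\cS$ and $X$ only through the constants in (1)--(3).
\end{lemma}
\begin{proof}
For a small fixed $\epsilon$, let $L$ be the supremum of $1$ and the numbers
\[M(\chi)\exp\big(-\epsilon(D(\chi)/X)^{1/4}\big),\qquad\chi\in\cS.\]
It is finite by tameness. By \eqref{eq:decay} and (3), $|\varphi_\chi(g)|\ll Le^{-\epsilon'\|\chi\|_g}$ on $\mathcal T\cap\cI$, for some $\epsilon'>0$. So (1), (2) and Lemma \ref{lem:deg} give
\[M(\chi_0)\leq C_1(XD(\chi_0))^AL\qquad(\chi_0\in\cS).\]
If $C$ is large, then $C_1(XD)^A\exp(-\epsilon(D/X)^{1/4})\leq\frac12$ for all $D\geq CX^{9/8}$. Indices with such $D$ thus contribute at most $L/2$ to the supremum. Hence $L\leq\cM(\cS,CX^{9/8})$.
\end{proof}

\subsection{The group $\SL_2$}
For a line $\fl$ and a linear form $B$ on $\fc_\fl/\fl$, let $\cS_{\fl,B}$ be the set of $\chi\in\cI$, at points of $\fl$, that restrict to $B$.

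\begin{proposition}\label{prop:sturmQ}
With $X=1+N(B)$, one has $M(\chi)\ll(XD(\chi))^A\cM(\cS_{\fl,B},CX^{9/8})$ for $\chi\in\cS_{\fl,B}$, uniformly in $\fl$ and $B$.
\end{proposition}
\begin{proof}
We first check tameness. The stabilizer of $(\fl,B)$ in $\Gamma$ has finitely many orbits on the points of $\fl$. At each of these, the indices are vectors $(0,B,c,d)$ with $B$ definite. Integral translations $\bn(\cdot)$ make $c$ bounded, and then $d=O_B(D)$. So $\cS_{\fl,B}$ is tame by Theorem \ref{thm:FJ}.

Let $\chi_0\in\cS_{\fl,B}$ be at $\fz$. Since $\varphi_{\chi_0}$ is a Fourier coefficient of $\Phi_{\fl,B}$ along $N_\fz$, there is a balanced $g$, adapted to $\fl$, with $M(\chi_0)\ll|\Phi_{\fl,B}(g)|$. By \eqref{eq:bal} and Minkowski's theorem, $\fl$ contains a point $\fz'$ with $H_g(\fz')^2\ll X$. Expand $\Phi_{\fl,B}$ at $\fz'$ by \eqref{eq:glue}. By \eqref{eq:inv}, its indices satisfy $D(\chi)\ll X\|\chi\|_g^4$. Lemma \ref{lem:sturm} applies.
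\end{proof}

For $t\geq1$, let $\cS^t$ be the set of $\chi\in\cI$ such that $t(\chi,\fv)\leq t$ for some quadric $\fv$ through the point of $\chi$.

\begin{corollary}\label{cor:tame}
Each $\cS^t$ is tame.
\end{corollary}
\begin{proof}
Let $\chi$ be at $\fz\subset\fv$ with $t(\chi,\fv)\leq t$. Take $g$ balanced and adapted to $\fv$. The space $\fz^\perp/\fz$ has Witt index two, so the kernel of $\chi$ on it has Witt index one. By \eqref{eq:small}, this kernel contains a nonzero integral isotropic vector of length $O(\lambda_g^2)=O(t)$ for $\|\cdot\|_g$. The vector defines a line $\fl$ with $\fz\subset\fl\subset\fv$ and $\chi(\fl)=0$. By \eqref{eq:bal}, $B=\chi|_{\fc_\fl}$ satisfies
\[N(B)\ll H_g(\fl)\ll tD(\chi)^{1/2}.\]
As $t(\cdot,\fv)$ is constant on $\cS_{\fl,B}$, we have $\cS_{\fl,B}\subset\cS^t$. Proposition \ref{prop:sturmQ} gives $\cM(\cS^t,Y)\ll_tY^A\cM(\cS^t,C_tY^{9/16})$ for $Y\geq1$. Iterating this inequality gives a polynomial bound.
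\end{proof}

\subsection{Orthogonal groups}
Let $T$ be an integral linear form on a quadric $\fv$, with $q_\fv^\vee(T)>0$. Then $\ker T$ is non-degenerate of Witt index two. For a point $\fz\subset\ker T$ define
\[F_{\fz,T}=\sum_{\chi\text{ at }\fz,\ \chi=T\text{ on }\fz^\perp}\varphi_\chi,\qquad
\Psi_T(g)=\int_{\fv(\R)/\fv_\Z}F_{\fz,T}(\exp(Y)g)e(-T(Y))\,dY,\]
where the torus has volume one. The positive indices in the sum have $t(\chi,\fv)=q_\fv^\vee(T)$. So it converges absolutely and locally uniformly, by Corollary \ref{cor:tame} and Lemma \ref{lem:deg}. It is invariant under $\exp\fv_\Z$, which permutes its terms. The next lemma takes the place of the $R$ symmetries.

\begin{lemma}\label{lem:PsiT}
The function $\Psi_T$ does not depend on $\fz$.
\end{lemma}
\begin{proof}
Let $\fl\subset\ker T$ be a line, and let $F$ be the sum of the $\Phi_{\fl,B}$ with $B=T$ on $\fl^\perp$. Its expansion at any $\fz\subset\fl$ converges absolutely, for the same reason as above. Integrating first along $\fz^\perp$, we see that $F$ and $F_{\fz,T}$ have the same $T$th Fourier coefficient. So collinear points of $\ker T$ give the same function. Since $\ker T$ has Witt index two, any two of its points are collinear with a common point.
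\end{proof}

We next recover $M(\chi)$ from the $\Psi_T$. The argument is an exchange of roots.

\begin{lemma}\label{lem:recover}
Let $\chi_0\in\cI$ be at $\fz\subset\fv$, with $t(\chi_0,\fv)\leq t$. There are an integral extension $T$ of $\chi_0|_{\fz^\perp}$ to $\fv$, and a balanced $g$ adapted to $\fv$, such that $\|T\|_g\ll1$ and $M(\chi_0)\ll t|\Psi_T(g)|$.
\end{lemma}
\begin{proof}
Let $E$ generate $\fv_\Z$ modulo $\fz^\perp$. An extension $T$ is determined by the integer $j=T(E)$, and
\[\Psi_T(g)=\int_0^1F_{\fz,T}(\exp(sE)g)e(-js)\,ds.\]
The linear form $\chi'=\chi_0([E,\cdot\,])$ on $\fn_\fz$ is nonzero, because $\tau_1>0$. Let $N'=\exp\ker\chi'$. This group fixes every extension $T$. The indices that agree with $\chi_0$ on $\ker\chi'$ are $\chi_s=\chi_0+s\chi'=\exp(-sE)\chi_0$, for $s\in\Q$.

Take $g_0$ balanced and adapted to $\fv$, and put $w=w(\chi_0,g_0)$. Then
\[\varphi_{\chi_s}(g)=m(s)W_w(g_0^{-1}\exp(sE)g),\]
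where $m$ is a finitely supported function on $\Q/\Z$ with $|m(0)|\asymp M(\chi_0)$. The Fourier coefficient of $\Psi_T$ along $N'$ for the character $\chi_0$, evaluated at $g_0$, is therefore
\begin{equation}\label{eq:exchange}
\widehat m(j)\int_\R W_w(\exp(sg_0^{-1}E))e(-js)\,ds,\qquad\widehat m(j)=\sum_{s\in\Q/\Z}m(s)e(js).
\end{equation}
The mean of $\widehat m$ is $m(0)$, so we can choose $j$ with $|\widehat m(j)|\geq|m(0)|$.

Multiplying $g_0$ on the left by $N_\fz(\R)$ does not change $w$ or $|\widehat m|$. Since $\chi'\neq0$, we can use this to arrange $T(g_0E_1)=0$. Then $\|T\|_{g_0}\ll1$. Write $g_0^{-1}E=\sigma E_1+Y$ with $Y\in\fz_0^\perp$, so that $j=\langle w,Y\rangle$. The integral in \eqref{eq:exchange} becomes
\[|\sigma|^{-1}\int_\R W_w(\bn(se_1))\,ds.\]
The coefficient of $x^\ell y^\ell$ in this integrand is positive, and $w$ lies in a compact set. So the expression has norm $\gg|\sigma|^{-1}$. The pairing of $E$ with a generator of $\fz_\Z$ is bounded, which gives $|\sigma|\ll\lambda_{g_0}^2/H_{g_0}(\fz)\ll t$. Thus \eqref{eq:exchange} has norm $\gg M(\chi_0)/t$, and so does $\Psi_T(g)$ for some $g\in N'(\R)g_0$.
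\end{proof}

\begin{proposition}\label{prop:sturmR}
For $\chi\in\cS^t$ one has $M(\chi)\ll(tD(\chi))^A\cM(\cI,Ct^{27/16})$, uniformly in $t\geq1$.
\end{proposition}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:sturm} for the tame set $\cS^t$, with $X=t^{3/2}$. Given $\chi_0\in\cS^t$, take $\fv$, $T$ and $g$ as in Lemma \ref{lem:recover}, and put $\lambda=\lambda_g\ll t^{1/2}$. By \eqref{eq:small}, $\ker T$ contains a totally isotropic plane of covolume $O(\lambda)$ for the norm $\lambda^{-1}\|\cdot\|_g$. Its shortest vector spans a point $\fz'$ with $H_g(\fz')\ll\lambda^{3/2}$.

By Lemma \ref{lem:PsiT} we may compute $\Psi_T$ at $\fz'$. Hence $M(\chi_0)\ll t|F_{\fz',T}(g')|$ for some $g'=\exp(Y)g$, with $Y$ in any chosen fundamental domain for $\fv_\Z$. The successive minima of $\fv_\Z$ for $\|\cdot\|_g$ are $\gg1/\hgt(g)$, and their product is $\asymp\lambda^{\dim\fv}$. So we may take $\|Y\|_g\ll(t\hgt(g))^A$, and then $\hgt(g')\ll(tD(\chi_0))^A$. The elements $g$ and $g'$ define the same norm on $\fv$. This gives (1) and (2).

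A positive index $\chi$ of $F_{\fz',T}$ has $t(\chi,\fv)=t(\chi_0,\fv)\leq t$. Adapt $g'$ to $\fz'\subset\fv$ and put $w=w(\chi,g')$. By Lemma \ref{lem:vectors}(3) and \eqref{eq:inv},
\[D(\chi)\ll\tau_1(w)\|w\|^2\lambda^3=t(\chi,\fv)\,\lambda\,\|w\|^2\ll t^{3/2}\|\chi\|_{g'}^2.\]
This is (3).
\end{proof}

\section{Automatic convergence and its consequences}
\subsection{Proof of Theorem \ref{thm:AC}}
By Lemma \ref{lem:red}, each $\chi\in\cI$ lies in $\cS^t$ for some $t\ll D(\chi)^{1/2}$. Proposition \ref{prop:sturmR} therefore gives
\[\cM(\cI,Y)\ll Y^A\cM(\cI,CY^{27/32})\qquad(Y\geq1).\]
For large $Y$ this implies $\cM(\cI,Y)\leq Y^{A+1}\cM(\cI,Y^{7/8})$. Iterating, $\cM(\cI,Y)\ll Y^{8(A+1)}$. By Lemma \ref{lem:Wbound}, the $a_w(1)$ with $w>0$ are bounded by a power of $|q(w)|$. The remaining $w$ were treated in Lemma \ref{lem:deg}. This proves Theorem \ref{thm:AC}, and with it Theorem \ref{thm:main}. \qed

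\subsection{Algebraicity of Fourier coefficients}
The coefficient $\beta$ must first be renormalized. Suppose it obeys (P1) with $w=0$. By strong approximation, it is left-invariant under the finite adelic points of the simply connected derived group of $M_P$, and hence under commutators in $M_P(\A_f)$. Decompose $\beta=\sum_\eta\beta_\eta$, where $\beta_\eta(\bh(s)^{-1}g_f)=\eta(s)\beta_\eta(g_f)$ for $s\in\widehat\Z^\times$. Each $\beta_\eta$ again obeys (P1). The sum is finite, and the Dirichlet characters $\eta$ satisfy $\eta(-1)=(-1)^\ell$. Set
\[\beta^\natural=\sum_\eta\pi^\ell L(\ell+1,\eta)^{-1}\beta_\eta.\]
The map $\beta\mapsto\beta^\natural$ is a bijection on the $U$-invariant functions that obey (P1).

\begin{lemma}\label{lem:eis}
Assume the $P$ symmetries. Condition (Q3) holds if and only if each $\mathcal E(hg_f)$ is the Eisenstein series on $\SL_2$ with section $\beta(h_fg_f)V^0(h_\infty)$, up to adding a constant multiple of $x^2-y^2$ when $\ell=1$. This is a system of $\Qab$-linear equations in the values of $a_{(0,0,0,d)}$, $b_0^\pm$ and $\beta^\natural$.
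\end{lemma}
\begin{proof}
By \eqref{eq:SO2}, $V^0(h)=(2i)^{-\ell}\mathsf F((0,1)h)$ on $\SL_2(\R)$, with $\mathsf F$ as in Lemma \ref{lem:F}. On $\SL_2(\widehat\Z)$, the function $\beta_\eta(hg_f)$ depends only on the bottom row of $h$ modulo some integer. Extend it by zero on the imprimitive residues, to get a function $\phi$ supported on $\widehat\Z^2$. Up to a factor in $(\Qab)^\times$, the Eisenstein series of $\beta_\eta V^0$ is
\[L(\ell+1,\eta)^{-1}\sum_{v\in\Q^2\setminus0}\phi(vh_f)\mathsf F(vh_\infty).\]
For $\ell=1$ we use Hecke summation, and there is no pole because $\eta$ is odd.

The terms $v=(m,mt)$ with $m\neq0$ contribute to the $d$th Fourier coefficient of the sum the quantity
\[\sum_{m\in\Q^\times}m^{-\ell}\int_{\A_f}\phi((m,t)h_f)\psi(d\cdot t/m)\,dt\ \cdot\int_\R\mathsf F((1,t)h_\infty)e(d\cdot t)\,dt.\]
For $d\neq0$ the sum over $m$ is finite, and by Lemma \ref{lem:F} the real integral lies in $\Q^\times\pi^\ell W_{(0,0,0,d)}(h_\infty)$. Letting $d\to0$ shows that for $d=0$ it is a rational multiple of $V_0^++V_0^-$. In that case the sum over $m$ is a combination of the series $\sum_{m\in\Z\setminus0}e(ms)m^{-\ell}\in(2\pi i)^\ell\Q$, with $s\in\Q$. So the Eisenstein series has the same shape as $\mathcal E$, and its coefficients $a$, $b_0^\pm$ are $\Qab$-linear in $\beta^\natural$.

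Now assume (Q3), and subtract the Eisenstein series from $\mathcal E$. The difference has constant term $O(s^{1-\ell})$ at $\bh(s)$, so it is square-integrable. It has the infinitesimal character of the $\ell$-dimensional representation of $\SL_2$, and its $\SO(2)$-weights are at most $\ell$ in absolute value. The only irreducible unitary representation with these properties is the trivial one, for $\ell=1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
We use the $q$-expansion principle in the following form; see \cite[section 6]{Har}. On a rational tube domain, the holomorphic modular forms of a given scalar weight for congruence subgroups are spanned by forms all of whose rational translates have Fourier coefficients in $\Qab$. For $\widetilde{\SL}_2$, the case of half-integral weight follows by multiplying by a theta series.

Let $\sigma\in\mathrm{Aut}(\C/\Qab)$, and apply it to the values of $a_w$, $b_c^\pm$ and $\beta^\natural$. This visibly preserves (P1) and (Q2). It preserves (P2) and (Q1) by the principle just stated, since the finite Weil representation is defined over $\Qab$. It preserves (Q3) by Lemma \ref{lem:eis}. By Theorem \ref{thm:main}, the coefficient systems of forms of level $U$ thus make up a finite-dimensional space stable under every $\sigma$. Choose finitely many values that are coordinates on this space. The dual basis is fixed by every $\sigma$, so it takes values in $\Qab$. The same argument applies to cusp forms.
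\end{proof}

\subsection{Groups of smaller rank}\label{subsec:false}
\begin{proof}[Proof of Proposition \ref{prop:false}]
Choose a prime $p$ at which $J$ is inert, or any prime if $J=\Q$. The orbit of $(0,0,0,1)$ under $M_P(\Q_p)$ consists of multiples of that vector and of the $r_0(Z)$, and is compact modulo scalars. The vector $(1,0,0,p)$ is orthogonal to none of these, because the valuation of $N(Z)$ is divisible by three. The same holds for all $p$-adically nearby vectors. By weak approximation, there is a rational $w_0>0$ whose $M_P(\Q)$-orbit contains no vector with $a=0$.

Take $U$ so small that $\nu=1$ on the arithmetic group $\Gamma_M=M_P(\Q)\cap N_P(\A_f)U$. Let $\Lambda\subset W_J$ be a $\Gamma_M$-stable lattice such that, for $w\in\Lambda$, $\xi_w$ is trivial on the $N_P$-components of all elements of $U\cap P(\A_f)$. For a $\Gamma_M$-invariant function $f$ supported on $\Lambda\cap w_0\cdot M_P(\Q)$, define
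\[a_w(n\gamma u)=\xi_w(n)\nu(\gamma)^{-\ell}|\nu(\gamma)|^{-1}f(w\cdot\gamma)\]
on $N_P(\A_f)M_P(\Q)U$, and let $a_w=0$ elsewhere. This is well-defined and satisfies the $P$ symmetries, with zero constant term. The $Q$ symmetries involve only vectors with $a=0$, so they hold trivially.

The multiples of $w_0$ in $\Lambda$ give infinitely many values of $q$, and so lie in infinitely many $\Gamma_M$-orbits. Hence the $U$-invariants of $S_\ell^{alg}(G)$ are infinite-dimensional, while those of $S_\ell(G)$ are not.
\end{proof}

\appendix
\section{Definite integrals}
Set $\Lambda(z,s)=\bar zx^2+2isxy+zy^2$ and $\mathsf F(z,s)=\Lambda(z,s)^\ell(|z|^2+s^2)^{-\ell-1/2}$. The Bessel recurrences show that $-\pi^{-1}\partial_z$ raises the index $j$ of $(|z|/z)^jK_j(2\pi|z|)$ by one, and that $-\pi^{-1}\partial_{\bar z}$ lowers it by one.

\begin{lemma}\label{lem:F}
For $z\neq0$, $\int_\R\mathsf F(z,s)e(-s)\,ds=2(4\pi)^\ell\ell!\,\cK(z)$.
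\end{lemma}
\begin{proof}
The case $\ell=0$ is classical. The operator $\mathcal D=x^2\partial_z+ixy\partial_s+y^2\partial_{\bar z}$ sends $|z|^2+s^2$ to $\Lambda$ and kills $\Lambda$. So $\mathcal D^\ell(|z|^2+s^2)^{-1/2}=(-1)^\ell(\frac12)_\ell\,\mathsf F$. By the recurrences, the Fourier transform of the left side is $2(-\pi)^\ell(2\ell)!\,\cK(z)$.
\end{proof}

\subsection{Nonzero index}
Fix a nonzero $B\geq0$ and $m\in M_0$. Then $mr_0(i)=r_0(iY)$ with $Y>0$. Put $\lambda=q_B(Y)^{1/2}$, and write $X\in S_B(\R)$ as $tY/\lambda+X_-$ with $X_-\perp Y$. With $\mu=n-q_B(X_-)\geq0$,
\begin{equation}\label{eq:WB}W_{w_{B,n}}(\bn(X)m)=\nu(m)^{\ell+1}\cK(\mu-(t+i\lambda)^2).\end{equation}
Let $H_j$ be the Hermite polynomials, and set
\[\phi_j(X)=H_j(2\sqrt\pi\,t)\,e^{-2\pi(t^2-q_B(X_-))}.\]
As usual, $\omega(k_\theta)\phi_j=e^{i(r/2-1-j)\theta}\phi_j$.

\begin{lemma}\label{lem:kernel}
There are functions $\kappa_0,\dots,\kappa_\ell:\SL_2(\R)\to\Vell$, each a polynomial in the matrix entries times a Gaussian, such that for all $n\geq0$, $n'\in N_Q(\R)$ and $h\in\SL_2(\R)$,
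\[W_{w_{B,n}}(n'hm)=\sum_j\int_{\SL_2(\R)}\cW_{k,n}(hh')\,\omega(n'hh')\phi_j(0)\,\kappa_j(h')\,dh'.\]
\end{lemma}
\begin{proof}
We may take $n'=\bn(X)$, and we begin with $h=1$. Write $\doteq$ for equality up to a constant independent of $n$ and $X$. Let $z=\mu-(t+i\lambda)^2=d+\lambda^2-2i\lambda t$, where $d=\mu-t^2$. By Lemma \ref{lem:F} and the Gamma integral,
\[\cK(z)\doteq\int_0^\infty\!\!\int_\R\big[e^{2\pi\Lambda(z,s)}\big]_{2\ell}\;e^{-\pi\rho(|z|^2+s^2)}e(-s)\,\rho^{\ell-1/2}\,ds\,d\rho.\]
Here $[\ ]_{2\ell}$ is the part of degree $2\ell$ in $x,y$. We use the Gaussian integrals
\begin{align*}
\int_\R e^{-\pi\rho s^2+4\pi isxy}e(-s)\,ds&=\rho^{-1/2}e^{-\pi(1-2xy)^2/\rho},\\
e^{-\pi\rho d^2+2\pi d(x^2+y^2)}&=\rho^{-1/2}\int_\R e^{-\pi(u+i(x^2+y^2))^2/\rho}e(d\cdot u)\,du.
\end{align*}
Put $\rho=v/\lambda^2$, $\tau=u+iv$ and $\xi_\pm=x\pm y$. Collecting exponents gives
\[\cK(z)\doteq\int_{v>0}e(\mu\tau-t^2\bar\tau)\,v^{\ell+1/2}e^{-\pi\lambda^2(1+|\tau|^2)/v}\,[e^\Pi]_{2\ell}\,\frac{du\,dv}{v^2},\]
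where
\[\Pi=\frac{\pi\lambda^2}{v}\xi_+^2\xi_-^2+4\pi i\lambda t\,\xi_+\xi_--\frac{\pi i\lambda^2}{v}\big((\tau+i)\xi_+^2+(\tau-i)\xi_-^2\big).\]
The exponential of the first two terms is $\sum_jH_j(2\sqrt{\pi v}\,t)\,(i\lambda\sqrt{\pi/v}\,\xi_+\xi_-)^j/j!$.

Let $h_\tau=\bu(u)\bh(\sqrt v)$ and $F_j(h)=\cW_{k,n}(h)\,\omega(h)\phi_j(X)$. Then
\[F_j(h_\tau)=v^{(\ell+1)/2}e(\mu\tau-t^2\bar\tau)H_j(2\sqrt{\pi v}\,t).\]
Let $A_\pm(h)=(1,\pm i)\,h\,(i,1)^{\mathsf T}$, so that $A_\pm(h_\tau)=(\tau\pm i)/\sqrt v$. Put $\kappa_{ab}(h)=A_+(h)^aA_-(h)^be^{-\pi\lambda^2\tr(hh^{\mathsf T})}$. We have shown that, for some constants $C_{abj}$,
\[\cK(z)=\sum_{a+b+j=\ell}C_{abj}\,\xi_+^{2a+j}\xi_-^{2b+j}\int F_j(h_\tau)\kappa_{ab}(h_\tau)\frac{du\,dv}{v^2}.\]
Now
\[F_j(hk_\theta)=e^{i(\ell-j)\theta}F_j(h),\qquad\kappa_{ab}(k_\theta hk_{\theta'})=e^{-i(a-b)\theta-i(a+b)\theta'}\kappa_{ab}(h).\]
So each integrand is right $\SO(2)$-invariant, and the integrals may be taken over $\SL_2(\R)$. By \eqref{eq:WB}, this defines the $\kappa_j$ and proves the lemma for $h=1$.

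Replacing $h$ by $hk_\theta$ multiplies $\int F_j(hh')\kappa_{ab}(h')\,dh'$ by $e^{i(a-b)\theta}$. By \eqref{eq:SO2}, this is how $k_\theta^{-1}$ acts on $\xi_+^{2a+j}\xi_-^{2b+j}$. Replacing $h$ by $\bu(u)h$ multiplies both sides of the lemma by $e(u(n-q_B(X)))$. Replacing $h$ by $\bh(s)h$ multiplies both by $s^{\ell+1}$ and changes $(n,X)$ to $(s^2n,sX)$. The lemma follows for all $h$.
\end{proof}

For $B>0$ and $n>0$, the next formula is in \cite[Theorems 5.3 and A.1]{P24}. We give a short proof in general.

\begin{lemma}\label{lem:gauss}
Take $m=1$. There is $C>0$ such that, for all $n\geq0$,
\[\int_{S_B(\R)}W_{w_{B,n}}(\bn(X)h)\overline{\omega(h)\phi_0(X)}\,dX=C\,\cW_{k,n}(h)(x+y)^{2\ell}.\]
\end{lemma}
\begin{proof}
By equivariance we may take $h=1$. Use the coordinates $\zeta=(t+i\eta)^2$, $\eta\geq0$, on $\C$. The function
\[f(\zeta)=e^{-2\pi\mathrm{Re}\,\zeta}\int_{\max(\eta,\lambda)}^\infty e^{-4\pi s^2}\,ds\]
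is bounded and continuous. The Laplacian is $\Delta=\frac14(t^2+\eta^2)^{-1}(\partial_t^2+\partial_\eta^2)$. Direct differentiation shows that $(4\pi^2-\Delta)f$ is the measure $e^{-2\pi(\lambda^2+t^2)}dt$ on the parabola $\eta=\lambda$. The Green's function of this operator is $K_0(2\pi|\zeta|)/2\pi$. So on the region $\eta<\lambda$, which contains $[0,\infty)$,
\[\int_\R K_0(2\pi|\zeta-(t+i\lambda)^2|)\,e^{-2\pi t^2}dt=C'e^{-2\pi\mathrm{Re}\,\zeta},\qquad C'>0.\]
The raising and lowering operators fix the right side. Hence $\int\cK(\mu-(t+i\lambda)^2)e^{-2\pi t^2}dt$ equals $C'e^{-2\pi\mu}(x+y)^{2\ell}/(2\ell)!$. Now integrate over $X_-$.
\end{proof}

\subsection{Index zero}
\begin{lemma}\label{lem:intertwine}
For $c\neq0$ with $\pm c\geq0$,
\[\int_\R V_c^\pm(\bw\bu(t)g)e(d\cdot t)\,dt=\frac{2(2\ell)!}{(2i)^\ell}W_{(0,0,c,d)}(g).\]
\end{lemma}
\begin{proof}
As functions of $(c,d,g)$, the two sides transform in the same way under $N_Q(\R)$, $M_0$, $\bu(t)$ and $\bh(s)$ on the left, and under $K$ on the right. So we may take $g=1$.

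Put $t=\sinh u$. Then $\bw\bu(t)\in\bu(\R)\bh(s)k_\theta$, with $s=-\sin\theta=1/\cosh u$ and $\cos\theta=\tanh u$. We have $V_c^+(\bh(s))=s^{1-\ell}e^{-2\pi\tr(c)/s}x^{2\ell}$. By \eqref{eq:SO2}, $k_\theta^{-1}x^2=\frac s2(e^{u/2}x-ie^{-u/2}y)^2$. With $\rho=\tr(c)-id$, the integral is
\[2^{-\ell}\int_\R e^{-\pi(\rho e^u+\bar\rho e^{-u})}(e^{u/2}x-ie^{-u/2}y)^{2\ell}\,du.\]
Expand the power and use $\int_\R e^{ju-\pi(\rho e^u+\bar\rho e^{-u})}du=2(|\rho|/\rho)^jK_j(2\pi|\rho|)$. The result is $2(2\ell)!(2i)^{-\ell}\cK(-i\rho)$, and $-i\rho=\langle(0,0,c,d),r_0(i)\rangle$. For $V_c^-$, replace $c$ by $-c$ and exchange $x$ and $y$; this changes $\cK(z)$ into $\cK(\bar z)$.
\end{proof}

\end{document}
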